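\documentclass[12pt]{article}
\usepackage{amsmath}
\def\tr{\mathop{\rm tr}}
\def\Ds{D\!\!\!\!/\,}
\def\ps{p\!\!\!/}
\def\ks{k\!\!\!/}
\def\O{{\cal O}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.8cm}
\begin{center}
{\bf\LARGE Power Corrections to the Threshold Matching\\[0.4cm]
of the QCD Coupling $\alpha_{\overline{MS}}$}

\vfill
{\bf Abstract:}\\
\parbox[t]{\textwidth}
{Matching the QCD coupling at the $b$ and $c$ thresholds one after the
other omits terms of order $m_c^2/m_b^2$, which have so far been known to
three loops. We sum their leading logarithms to all orders in closed form,
for the coupling and for the light quark masses. This gives the highest
logarithm at four loops and at every higher order. The resulting shift of
$\alpha_{\overline{MS}}(m_Z)$ is very small.}
\end{center}
\end{titlepage}

\section{Introduction}
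The QCD coupling at the $Z$ mass is now known to better than $1\%$
\cite{PDG}. A low-energy determination contributes to this value only after
it has been evolved through the $c$ and $b$ thresholds, so each
approximation made in this step should be understood. The standard
procedure, as set out in \cite{Bern}, treats one heavy flavour at a time
and applies a matching relation at each threshold. The two-loop relation
\cite{BeWe} used there, whose constant $7/72$ was later corrected to
$11/72$ \cite{LRV}, has been extended to three \cite{CKS} and four loops
\cite{four}. The relation for the light quark masses is also known to four
loops \cite{LiSt}.

However far these relations are carried, applying them in succession misses
the terms that are suppressed by powers of $m_c^2/m_b^2$. Such terms come
from diagrams containing both a $b$ and a $c$ loop. Grozin, H\"oschele, Hoff
and Steinhauser \cite{GHHS} computed them at three loops, where they first
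occur. They summed the logarithms of $m_b/m_c$ in the leading power and
kept the power corrections at fixed order. To our knowledge no term of
these corrections has been obtained beyond three loops (cf.\ \cite{Chet}).

Here we determine the highest logarithm of the $m_c^2/m_b^2$ term at every
loop order, for any number of flavours and any simple gauge group, and sum
the series. We use the renormalization group for operators of dimension
six. Logarithms in power corrections have been summed in this way before,
for instance in semileptonic $B$ decays \cite{BFL}, and the one-loop
ingredients are known. What is new is the matching relation that follows
from them.

\section{Matching relations for $\alpha_{\overline{MS}}$ and for the light
quark masses at order $m_c^2/m_b^2$}
Consider QCD with $f-1$ light quarks and two heavy quarks $c$ and $b$, so
that $f$ flavours are active between the thresholds. The colour factors are
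$C_F$, $C_A$ and $T$, with the values $4/3$, $3$ and $1/2$ for $SU(3)$. All
parameters are defined in the $\overline{MS}$ scheme. With $m_b=m_b(m_b)$
we put
\begin{equation}
x=\frac{m_c(m_b)}{m_b},\qquad L=\ln\frac{1}{x^2},\qquad
a_0=\frac{\alpha_{f+1}(m_b)}{4\pi},\qquad
\beta=\frac{11}{3}C_A-\frac43 Tf .
\end{equation}
Let $\alpha_{f-1}$ and $m_\ell$ be the coupling and a light quark mass of
the $f-1$ flavour theory at the scale $\mu_c=xm_b$. The label ``seq''
denotes the values obtained by applying the single-threshold relations
twice. Terms suppressed by powers of the light quark masses are dropped.
The true and the sequential parameters are then related by
\begin{equation}
\frac{4\pi}{\alpha_{f-1}}=\frac{4\pi}{\alpha_{f-1}^{\rm seq}}+\Delta+\O(x^4),
\qquad
\ln\frac{m_\ell}{m_\ell^{\rm seq}}=\Delta_m+\O(x^4),
\label{def}
\end{equation}
\begin{equation}
\Delta=x^2\sum_{n\ge2}a_0^n\,P_n(L),\qquad
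\Delta_m=x^2\sum_{n\ge2}a_0^{n+1}\,Q_n(L).
\label{struct}
\end{equation}
Here $P_n$ and $Q_n$ belong to $n+1$ loops. We show in section 3 that they
are polynomials of degree at most $n$. Their terms of degree $n$ are the
leading logarithms (LL). To state their sum we define
\begin{equation}
\eta=e^{\beta\tau}=\frac{1}{1-\beta a_0L},\qquad
p=6(C_F-C_A),\qquad q=2(C_A-C_F)-\beta ,
\label{pq}
\end{equation}
\begin{equation}
\Phi(\tau)=\frac{1}{p-q}\left[\frac{e^{p\tau}-1}{p}-\frac{e^{q\tau}-1}{q}\right],
\label{Phi}
\end{equation}
where a limit is understood if a denominator vanishes. To this accuracy
$\eta$ is the ratio $\alpha_f(\mu_c)/\alpha_f(m_b)$. Our result is
\begin{align}
\Delta^{LL}&=\frac{4}{15}\,C_AT^2\,x^2\,\Phi(\tau),
\label{main}\\
\Delta_m^{LL}&=-\frac45\,C_FC_AT^2\,a_0\,x^2\int_0^\tau ds\,e^{\beta s}\,\Phi(s).
\label{mainm}
\end{align}
These relations have the following properties.\\
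a) Expanding $e^{p\tau}=(1-\beta a_0L)^{-p/\beta}$ and $e^{q\tau}$ in
$a_0L$, one finds that the coefficient of $L^n$ in $P_n$ is
\begin{equation}
\delta_n=\frac{4\,C_AT^2}{15\,n!\,(p-q)}
\left[\prod_{j=1}^{n-1}(p+j\beta)-\prod_{j=1}^{n-1}(q+j\beta)\right].
\label{dn}
\end{equation}
With $r=C_A-C_F$ the three-, four- and five-loop coefficients are
\begin{equation}
\begin{gathered}
\delta_2=\frac{2}{15}C_AT^2,\qquad
\delta_3=\frac{4}{45}C_AT^2(\beta-2r),\\
\delta_4=\frac{1}{45}C_AT^2(3\beta^2-11\beta r+14r^2).
\end{gathered}
\label{d234}
\end{equation}
b) Eq.~(\ref{Phi}) can be written as
$\Phi=\int_0^\tau ds\int_0^s ds'\,e^{ps'+q(s-s')}$. Hence $\Delta^{LL}$ is
positive for $\tau>0$, and $\Phi<1/(pq)$ if $p$ and $q$ are negative. For
$SU(3)$ and $f\le11$ this gives
\begin{equation}
0<\Delta^{LL}<\frac{3\,x^2}{50\,(23-2f)} ,
\end{equation}
although the individual terms $a_0^nL^n$ grow without bound with $L$.\\
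c) Changing either matching scale by a factor of order one shifts $L$ by a
constant. This affects only the subleading logarithms.\\
d) The formulae hold for any two adjacent thresholds. With $f=5$ they give
the terms of order $m_b^2/m_t^2$.

For the $c$ and $b$ quarks we have $f=4$, $\beta=25/3$, $p=-10$ and $q=-5$.
Since $p=2q$, the function $\Phi$ is a perfect square, and
\begin{equation}
\frac{4\pi}{\alpha_3}-\frac{4\pi}{\alpha_3^{\rm seq}}\;\stackrel{LL}{=}\;
\frac{1}{250}\,\frac{m_c^2(m_b)}{m_b^2}
\left[1-\left(\frac{\alpha_4(m_b)}{\alpha_4(\mu_c)}\right)^{3/5}\right]^2 .
\label{square}
\end{equation}
For the $u$, $d$ and $s$ masses, eq.~(\ref{mainm}) becomes
\begin{equation}
\Delta_m^{LL}=-\frac{6}{3125}\,a_0\,x^2
\left[\eta+9-5\eta^{2/5}-5\eta^{-1/5}\right].
\label{massQCD}
\end{equation}

For comparison with fixed-order calculations, note that the ratio
$\zeta=\alpha_{f-1}(\mu_c)/\alpha_{f+1}(m_b)$ changes by
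$-a_0\eta^2\Delta^{LL}$. With $h=\alpha_{f+1}(m_b)/\pi$ we obtain for
$SU(3)$
\begin{align}
\zeta-\zeta^{\rm seq}\;\stackrel{LL}{=}\;x^2\Big[&-\frac{1}{160}\,h^3\ln^2x
+\frac{61-4f}{720}\,h^4\ln^3x\nonumber\\
&-\frac{13738-1779f+58f^2}{17280}\,h^5\ln^4x+\dots\Big],
\label{fixed}\\
\Delta_m^{LL}=x^2\Big[&\frac{1}{240}\,h^4\ln^3x
-\frac{61-4f}{1440}\,h^5\ln^4x+\dots\Big].
\label{fixedm}
\end{align}
The three-loop terms provide a test. According to eq.~(3.6) of \cite{GHHS},
the coefficient of $h^3x^2$ in $\zeta$ is
\begin{equation}
\frac{C_FT^2}{15}\left(2\ln x+\frac{13}{30}\right)
-\frac{C_AT^2}{60}\left(\frac12\ln^2x-\frac{121}{30}\ln x+\frac{19}{225}\right).
\label{three}
\end{equation}
Our $\delta_2$ gives $-\frac{1}{120}C_AT^2\ln^2x$ and no double logarithm
proportional to $C_F$, in agreement with (\ref{three}). The three-loop mass
relation of \cite{GHHS} has no term $x^2\ln^2x$, in agreement with
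(\ref{fixedm}). These three-loop results are not used in the derivation
below. All other terms in (\ref{fixed}) and (\ref{fixedm}) are new.

\section{Deriving the leading logarithms from the $f$ flavour theory}
We work in Euclidean space with hermitian $\gamma$ matrices. The quark
field is $\psi$, its mass matrix is $m$, and the running coupling is
$a=g^2/16\pi^2$. We define
\begin{equation}
\begin{gathered}
D_\mu=\partial_\mu-iA^a_\mu T^a,\qquad
F_{\mu\nu}=[D_\mu,D_\nu]=-iG^a_{\mu\nu}T^a,\qquad
\Sigma=\tfrac12\gamma_\mu\gamma_\nu F_{\mu\nu},\\
W=\tr F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}
=-\tfrac12\,T f^{abc}G^a_{\mu\nu}G^b_{\nu\rho}G^c_{\rho\mu},
\end{gathered}
\end{equation}
and $G^2=G^a_{\mu\nu}G^a_{\mu\nu}$. Then $\Ds^2=D^2+\Sigma$.

\paragraph{Counting of logarithms.}
Below $m_b$ the terms of order $1/m_b^2$ are described by gauge-invariant
operators $O_i$ of dimension six, where $m$ counts as dimension one. In
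terms of the rescaled field $\chi=g\psi$ the Lagrangian is
\begin{equation}
{\cal L}=\frac{1}{g^2}\Big[\tfrac14G^2+\bar\chi(\Ds+m)\chi
+\frac{a}{m_b^2}\sum_iC_iO_i\Big],
\end{equation}
with operators $O_i$ that contain no factor of $g$. Because $1/g^2$ is an
overall factor, each loop costs one power of $a$. This has three
consequences.
\begin{itemize}
\item A $k$-loop diagram at the $b$ threshold contributes to $C_i(m_b)$ at
order $a^{k-1}$.
\item Mixing at $k$ loops gives an anomalous dimension of order $a^k$.
\item A $k$-loop diagram with an insertion of $O_i$ at the $c$ threshold
gives a correction of order $a^kC_i$, with no large logarithm.
\end{itemize}
The operator $m_c^2G^2$ shifts $1/a$ by a multiple of $x^2C_i$, and the
operator $m_c^2m_\ell\,\bar\chi_\ell\chi_\ell$ shifts $\ln m_\ell$ by a
multiple of $a\,x^2C_i$. Evolution from $m_b$ to $\mu_c$ supplies at most
one factor $L$ for each power of $a$. This gives the bound on the degrees
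of $P_n$ and $Q_n$. It also shows that the leading logarithms follow from
one-loop matching at $m_b$, one-loop mixing, and tree-level matching at
$\mu_c$.

\paragraph{Operators.}
The $O_i$ must be even under parity and invariant under the chiral
transformations of the $f$ flavours, with $m$ treated as a spurion. This
symmetry also excludes operators of dimension five. After use of the
equations of motion there remain $W$, the chromomagnetic operator, products
of two vector or axial currents, and operators that merely shift the
coupling or the masses. We absorb the last kind into $g$ and $m$ and write
\begin{equation}
{\cal L}=\frac{G^2}{4g^2}+\bar\psi(\Ds+m)\psi+\frac{w}{16\pi^2}\,W
+d\,\bar\psi\,m\,\Sigma\,\psi+\mbox{(four-quark terms)}.
\label{Leff}
\end{equation}

The four-quark terms do not contribute to the leading logarithms. A
one-loop graph with a four-quark vertex has at least two external quark
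lines, so it cannot renormalize $W$ or $G^2$. If it has exactly two, the
other two legs of the vertex form a quark loop in the external gluon field.
After a Fierz transformation this loop is the expectation value of a vector,
axial, scalar or pseudoscalar bilinear. A tensor bilinear does not occur,
because the currents conserve chirality. The only divergences of these
expectation values are $D_\mu F_{\mu\nu}$ for the vector and $m^3$ for the
scalar. The first gives back a four-quark operator by the equation of
motion. The second shifts the mass of each flavour by a multiple of its own
cube. For a light quark this is negligible. For the $c$ quark it reaches
$\Delta$ and $\Delta_m$ only through loops at the $c$ threshold, which are
subleading. In particular, no chromomagnetic term is generated. The finite
one-loop matrix elements and the two-loop mixing of the four-quark
operators are subleading by the counting above.

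The chromomagnetic operator contains a factor $m$ and so cannot mix into
$W$. Mixing of $W$ into $m^2G^2$ needs a quark loop in addition to a gluon
loop. What is left is the chain $w\to d\to1/a$, which we now compute. Its
three links are known \cite{NSVZ,anom,JMS}. We derive them in one set of
conventions because their relative signs matter.

\paragraph{The $b$ threshold.}
The $b$ loop adds
$\frac12\int_0^\infty\frac{ds}{s}\,e^{-sm_b^2}\,{\rm Tr}\,e^{s\Ds^2}$ to
the action. The heat kernel expansion \cite{Vass} reads
$\langle y|e^{s\Ds^2}|y\rangle=(4\pi s)^{-2}(1+s\Sigma+s^2b_2+s^3b_3+\dots)$.
Under the trace and up to total derivatives,
\begin{equation}
b_3=\tfrac16\Sigma^3+\tfrac1{12}\Sigma D^2\Sigma
+\tfrac1{12}\Sigma F_{\mu\nu}F_{\mu\nu}-\tfrac1{60}J_\nu J_\nu
+\tfrac1{90}F_{\mu\nu}F_{\nu\rho}F_{\rho\mu},
\end{equation}
where $J_\nu=D_\mu F_{\mu\nu}$. Let $J^2$ be the colour trace of
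$J_\nu J_\nu$. The traces over spin and colour of $\Sigma^3$,
$\Sigma D^2\Sigma$ and $\Sigma F_{\mu\nu}F_{\mu\nu}$ are $4W$, $4J^2-8W$
and $0$; the second uses the Bianchi identity. The trace of $b_3$ is
therefore $\frac{2}{45}W+\frac{4}{15}J^2$, and
\begin{equation}
\delta{\cal L}=\frac{1}{16\pi^2m_b^2}\left[\frac{W}{45}+\frac{2J^2}{15}\right].
\end{equation}
The equation of motion turns $J^2$ into a four-quark operator. At one loop
we thus have
\begin{equation}
w(m_b)=\frac{1}{45\,m_b^2},\qquad d(m_b)=0 .
\label{init}
\end{equation}

\paragraph{Mixing of $w$ into $d$.}
Split the gluon field into a background with constant field strength and a
fluctuation $\phi$, and work to first order in the background. Let
$\Pi_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2$. The part of $W$ that is
quadratic in $\phi$ is
\[
-\tfrac32\,Tf^{abc}\,k^2\,\phi^b_\nu(k)\,(\Pi G^a\Pi)_{\nu\mu}\,\phi^c_\mu(-k).
\]
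It is transverse, so in any covariant gauge it changes the gluon propagator
by
\begin{equation}
\delta\langle\phi^b_\nu\phi^c_\mu\rangle
=\frac{3Twg^4}{16\pi^2}\,f^{abc}\,\frac{(\Pi G^a\Pi)_{\nu\mu}}{k^2}.
\end{equation}
We insert this into the self-energy of a quark with momentum $p$ and use
$f^{abc}T^bT^c=\frac i2C_AT^a$. The result is
\begin{equation}
\delta{\cal L}=-\frac{3\,C_AT\,wg^4}{32\pi^2}\,\bar\psi\int\!\frac{d^4k}{(2\pi)^4}\,
\gamma_\nu\,\frac{m-i\ks-i\ps}{(k+p)^2+m^2}\,\gamma_\mu\,
\frac{(\Pi F\Pi)_{\nu\mu}}{k^2}\,\psi .
\end{equation}
The logarithmic divergence comes from the part
$[m-i\ps+2i\ks\,(k\cdot p)/k^2]/k^2$ of the quark propagator.

The angular average of $\Pi F\Pi$ is $F/2$, so the mass term gives
$m\Sigma$. For antisymmetric $H$ one has
$\gamma_\nu\gamma_\lambda\gamma_\mu H_{\nu\mu}=\gamma_{\nu\lambda\mu}H_{\nu\mu}$,
where $\gamma_{\nu\lambda\mu}$ is the antisymmetrized product. Moreover
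$\gamma_{\nu\lambda\mu}k_\lambda(\Pi F\Pi)_{\nu\mu}
=\gamma_{\nu\lambda\mu}k_\lambda F_{\nu\mu}$. The two remaining terms
therefore give
$(-\frac i2+\frac i2)\,\gamma_{\nu\lambda\mu}\,p_\lambda F_{\nu\mu}=0$.
A background with varying field strength adds only
$\bar\psi\gamma_\nu J_\nu\psi$, which is again a four-quark operator. The
relevant dependence on the renormalization scale is thus
\begin{equation}
\delta{\cal L}=-\tfrac32\,C_AT\,a^2w\,\ln\mu^2\;\bar\psi\,m\,\Sigma\,\psi .
\label{wd}
\end{equation}

\paragraph{Mixing of $d$ into the coupling.}
We close the $c$ quark line of the chromomagnetic operator. The trace of
$\Sigma^2$ over spin and colour is $2TG^2$, so the divergent part is
\begin{align}
\delta{\cal L}&=-d\,m_c\tr\Sigma\,(\Ds+m_c)^{-1}
=-\frac{d\,m_c^2}{16\pi^2}\int\frac{ds}{s}\,e^{-sm_c^2}\tr\Sigma^2\nonumber\\
&\to\;-\frac{2T\,d\,m_c^2}{16\pi^2}\,\ln\frac{\mu^2}{m_c^2}\;G^2 .
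\label{dg}
\end{align}

\paragraph{Evolution.}
We take the two diagonal anomalous dimensions from the literature
\cite{anom,JMS}. For canonically normalized gluon fields, the logarithmic
derivative with respect to $\ln\mu$ of the coefficient of $f^{abc}G^aG^bG^c$
is $(12C_A-3\beta)a$. That of the coefficient of
$g\,m\,\bar\psi\sigma_{\mu\nu}G^a_{\mu\nu}T^a\psi$ is $(16C_F-4C_A)a$. The
first coefficient is proportional to $g^3w$ and the second to $d$. The
logarithms in (\ref{wd}) and (\ref{dg}) must be cancelled by the running of
$d$ and $1/a$. With a prime denoting $\mu^2\partial/\partial\mu^2$, this
gives
\begin{equation}
\begin{aligned}
w'&=6C_A\,a\,w, &\qquad d'&=(8C_F-2C_A)\,a\,d+\tfrac32C_AT\,a^2w,\\
m'&=-3C_F\,a\,m, & (1/a)'&=\beta+8T\,m_c^2\,d .
\end{aligned}
\label{RG}
\end{equation}

We solve these equations to first order in $1/m_b^2$. As the variable we use
$\tau$, defined by the unperturbed coupling $a=a_0e^{\beta\tau}$, so that
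$\partial/\partial\tau=-a^{-1}\mu^2\partial/\partial\mu^2$. Let $X=m_c^2w$
and $Y=m_c^2d/a$, and let $\Delta(\tau)$ be the shift of $1/a$. Then
\begin{equation}
\frac{\partial X}{\partial\tau}=pX,\qquad
\frac{\partial Y}{\partial\tau}=qY-\tfrac32C_AT\,X,\qquad
\frac{\partial\Delta}{\partial\tau}=-8T\,Y,
\end{equation}
with $p$ and $q$ as in (\ref{pq}). By (\ref{init}) the initial values are
$X=x^2/45$ and $Y=\Delta=0$. Hence
\begin{equation}
Y=-\frac{C_AT\,x^2}{30}\,\frac{e^{p\tau}-e^{q\tau}}{p-q},
\end{equation}
and one further integration yields (\ref{main}).

At one loop, none of the operators in (\ref{Leff}) mixes into
$m_c^2m_\ell\,\bar\psi_\ell\psi_\ell$. A light quark mass therefore feels
them only through the shift $\delta a=-a^2\Delta$ of the coupling in
$m'=-3C_Fam$. This gives $\partial\Delta_m/\partial\tau=-3C_F\,a\,\Delta$
with $\Delta_m(0)=0$, which is (\ref{mainm}).

\section{Computing the shift of $\alpha_5(m_Z)$ for given $\alpha_3(m_\tau)$}
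To see the size of the effect we take $x=0.22$ and $\alpha_5(m_b)=0.225$.
Then $L=3.03$, $a_0L=0.054$ and $\eta=1.82$. Eq.~(\ref{square}) gives
$\Delta^{LL}=1.8\times10^{-5}$, which is $25\%$ more than its three-loop
term. Eq.~(\ref{massQCD}) gives $\Delta_m^{LL}=-5\times10^{-8}$.

The three-loop result (\ref{three}) can be combined with the resummation
without double counting:
\begin{equation}
\Delta=x^2\left[\frac{(1-\eta^{-3/5})^2}{250}
+a_0^2\left(\frac{683}{225}L-\frac{1852}{3375}\right)\right].
\label{best}
\end{equation}
This expression is complete at three loops and contains the highest
logarithm at every order. The first omitted terms are of order
$x^2a_0^3L^2$. Numerically $\Delta=1.5\times10^{-4}$. The difference of two
inverse couplings is scale independent under one-loop running. For fixed
$\alpha_3(m_\tau)$, and with $\alpha_5(m_Z)\approx0.118$, the value obtained
by sequential matching is therefore raised by
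\begin{equation}
\delta\alpha_5(m_Z)\approx\frac{\alpha_5^2(m_Z)}{4\pi}\,\Delta
\approx2\times10^{-7}.
\end{equation}

For the physical quark masses the leading logarithms are not the largest
part of $\Delta$: the single logarithm in (\ref{best}) is about ten times
the three-loop double logarithm. Eq.~(\ref{main}) is thus an exact statement
about the highest logarithms, and it should not be read as an estimate of
the complete four-loop term. We have not summed the next-to-leading
logarithms. That would require the two-loop anomalous dimensions of the
operators in (\ref{Leff}) \cite{NaSt} and the two-loop values of $w(m_b)$
and $d(m_b)$.\\

In summary, the leading logarithms of the $m_c^2/m_b^2$ correction to the
threshold matching are given to all orders by eqs.~(\ref{main}) and
(\ref{mainm}). They arise from the three-gluon operator, which the $b$ quark
induces and which reaches the coupling through the chromomagnetic moment of
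the $c$ quark. For the coupling their sum is positive and smaller than
$x^2/250$, so they do not endanger the usual procedure of crossing one
threshold at a time.

\end{document}
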